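\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}

\title{The ultimate categorical independence ratio\\ of two graphs cannot be approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brown, Nowakowski and Rall asked whether the limit $A(G)$ of the independence ratios of the categorical powers $G^{\times k}$ is computable. T\'oth showed that it is, by proving a formula proposed by Alon and Lubetzky. For two graphs on the same vertex set, let $A(G_1,G_2)$ be the limiting density of the largest set which is independent in both $G_1^{\times k}$ and $G_2^{\times k}$. We prove that no algorithm computes $A(G_1,G_2)$ to a prescribed accuracy. The proof encodes finite actions of a free group by increasing functions on the discrete cube, and uses the undecidability theorem behind the refutation of the Aldous--Lyons conjecture. We also show that for an arbitrary number of graphs the limit cannot be approximated within any constant factor.
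\end{abstract}

\section{Introduction}\label{sec1}

The $k$th \emph{categorical power} $G^{\times k}$ of a graph $G$ has vertex set $V(G)^k$, and two sequences are adjacent if they are adjacent in every coordinate. Write $i(G)=\alpha(G)/|V(G)|$. Brown, Nowakowski and Rall \cite{bnr} introduced the \emph{ultimate categorical independence ratio} $A(G)=\lim_{k\to\infty}i(G^{\times k})$ and asked whether it is computable. Using an idea of Zhu \cite{zhu}, T\'oth \cite{toth} confirmed the formula proposed by Alon and Lubetzky \cite{al}:
\[A(G)=\begin{cases}a(G)&\text{if }a(G)\le\frac12,\\ 1&\text{otherwise,}\end{cases}
\qquad\text{where}\qquad
a(G)=\max_{U\ne\emptyset\text{ independent}}\frac{|U|}{|U|+|N_G(U)|}.\]

The categorical product is equally defined for graphs with coloured edges, where it is taken colour by colour. So let $G_1,\dots,G_t$ be finite simple graphs on a common vertex set $V$. Let $i(G_1,\dots,G_t)$ be the maximum of $|U|/|V|$ over the sets $U$ which are independent in all of them, and put
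\[A(G_1,\dots,G_t)=\lim_{k\to\infty}i(G_1^{\times k},\dots,G_t^{\times k}).\]
The sequence is nondecreasing, since $U\times V$ is independent whenever $U$ is. Hence the limit exists and can be approached from below. The computability question of \cite{bnr} extends as follows.

\begin{question}\label{q}
Is there an algorithm which, given $G_1,\dots,G_t$ and a rational $\varepsilon>0$, computes $A(G_1,\dots,G_t)$ with error at most $\varepsilon$?
\end{question}

Questions of this kind have been raised for many parameters defined through powers, see \cite{gkr}. For the Shannon capacity the problem is a well-known open one \cite{al2}. For non-interactive simulation of joint distributions the answer is positive \cite{gks,dmn,gkr,wang}. Li and Liu \cite{ll} proved undecidability and incompleteness results for exact questions on hypergraph Tur\'an densities, but these densities can still be approximated. Even approximation is impossible for the entangled value of a game \cite{mip}. Bowen, Chapman, Lubotzky and Vidick \cite{bclv,bcv} proved the same for the sofic value of a subgroup test, and thereby refuted the Aldous--Lyons conjecture.

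\medskip

In this paper we answer Question \ref{q} in the negative, already for two graphs. By T\'oth's theorem this number is the smallest possible.

\begin{theorem}\label{main}
There is no algorithm which, given two graphs $G_1,G_2$ on the same vertex set and a rational $\varepsilon>0$, computes $A(G_1,G_2)$ with error at most $\varepsilon$.
\end{theorem}

The idea is to construct graphs for which a large independent set in the $k$th power forces a system of permutations on the $k$ coordinates. In Section~\ref{sec2} we state the theorem of \cite{bclv,bcv}, which is the only deep result we use, and bring it to a convenient form. In Section~\ref{sec3} we first show that permutations and their products can be described by monotonicity conditions and second moments of functions on the discrete cube. Then we express such conditions by two graphs, and conclude Theorem~\ref{main}. In Section~\ref{sec4} we discuss consequences. For instance, when $t$ is part of the input, $A(G_1,\dots,G_t)$ cannot be approximated within any constant factor.

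\section{Subgroup tests}\label{sec2}

Let $\F$ be a free group on a finite set of generators, which is always part of the input. An \emph{action} is a right action of $\F$ on a nonempty finite set $X$. We write $\fix_X(u)$ for the proportion of points fixed by $u\in\F$.

A \emph{subgroup test} can be described by a finite set $K\subseteq\F$ and a function $\kappa:2^K\to[0,1]\cap\mathbb{Q}$. A point $i$ of an action is rejected with probability $\kappa(M(i))$, where $M(i)=\{u\in K: iu\ne i\}$. The \emph{sofic value} of the test is $1-\inf_X\E_{i\in X}\,\kappa(M(i))$, where the infimum is over all actions.

\begin{theorem}[\cite{bclv,bcv}]\label{sofic}
There is no algorithm which, given a subgroup test and a rational $\varepsilon>0$, computes the sofic value with error at most $\varepsilon$.
\end{theorem}

We need a version which refers only to the numbers of fixed points. For an element $g=\sum_u c_uu$ of the rational group ring of $\F$, let $\tr_X(g)=\sum_uc_u\fix_X(u)$.

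\begin{lemma}\label{trace}
There is no algorithm which stops on every input $(g,\delta)$, where $\delta>0$ is rational, answers YES if $\tr_X(g)=0$ for some action $X$, and answers NO if $\tr_X(g)\ge\delta$ for every action $X$.
\end{lemma}

\begin{proof}
Given a test, add a new generator $s_M$ for every $M\subseteq K$. Consider a point $i$ in an action of the enlarged group. Let $m(u)$ be the indicator of $iu\ne i$, and let $m(u,v)=m(u)+m(v)-m(uv^{-1})$. Then $m(u,v)\ge1$ if both $u$ and $v$ move $i$, and $m(u,v)=0$ otherwise. Put
\begin{multline*}
\Delta(i)=\sum_M\big(\kappa(M)+|M|\big)m(s_M)-\sum_{u\in K}m(u)+2\sum_M\sum_{u\in K\setminus M}m(s_M,u)\\
+(|K|+1)\Big(1-\sum_Mm(s_M)+\sum_{M\ne M'}m(s_M,s_{M'})\Big),
\end{multline*}
where the last sum is over ordered pairs. Suppose that $\ell$ of the new generators move $i$. The last bracket is at least $(\ell-1)^2$, so $\Delta(i)\ge1$ if $\ell\ne1$. If $s_M$ is the only one, then $\Delta(i)\ge\kappa(M)+|M\triangle M(i)|$. In both cases $\Delta(i)\ge\kappa(M(i))$.

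Conversely, given an action $X$ of the original group, take two copies of it, and let $s_M$ exchange the two copies of $i$ exactly when $M(i)=M$. Then $\Delta(i)=\kappa(M(i))$ at every point. The average of $\Delta$ is $\tr_X(g)$ for an explicit $g$. Therefore $\mu=\inf_X\tr_X(g)$ equals one minus the sofic value.

Let $r_0$ be the trace of $g$ in the one-point action. If $r$ is rational and $\mu<r\le r_0$, then some disjoint union of actions has trace exactly $r$. Run the supposed algorithm on $(g-r,\delta)$ for $r=r_0,r_0-\delta,r_0-2\delta,\dots$. The first $r$ with answer NO satisfies $\mu-2\delta\le r\le\mu$. This contradicts Theorem~\ref{sofic}.
\end{proof}

\section{Proofs}\label{sec3}

Subsection~\ref{s31} collects some facts on the discrete cube. In Subsection~\ref{s32} we translate the problem of Lemma~\ref{trace} into a problem on increasing functions. The two graphs are constructed in Subsection~\ref{s33}, and Theorem~\ref{main} is proved in Subsection~\ref{s34}.

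\subsection{Almost increasing functions}\label{s31}

We consider real functions on a cube $\{-1,1\}^d$, with the coordinatewise order and the uniform measure. Norms and inner products are those of $L^2$, and $\hat\varphi(S)$ denotes a Fourier coefficient. Let $D_j\varphi$ be the partial derivative of the multilinear polynomial $\varphi$ in the $j$th variable. Thus $\varphi$ is increasing (in the weak sense) if and only if every $D_j\varphi$ is nonnegative, and
\[\sum_j\|D_j\varphi\|^2=\sum_S|S|\,\hat\varphi(S)^2.\]
Let $N_\varepsilon$ be the operator which multiplies $\hat\varphi(S)$ by $(1-\varepsilon)^{|S|}$. We write $y_-=\max\{-y,0\}$.

In a \emph{random restriction of rate $\varepsilon$}, each variable stays free independently with probability $\varepsilon$, and the others get uniformly random values. We call $\varphi$ \emph{$\gamma$-increasing} if the expected squared distance of its random restriction of rate $\frac12$ from the set of increasing functions is at most $\gamma$.

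\begin{lemma}\label{incr}
Let $\varphi$ and $\psi$ be $\gamma$-increasing, and let $0<\varepsilon\le\frac12$. Then\\
(1) $\sum_j(\hat\varphi(\{j\})_-)^2\le2\gamma$ and $\sum_j\|(D_jN_\varepsilon\varphi)_-\|^2\le\gamma/\varepsilon$;\\
(2) $\langle\varphi,\psi-N_\varepsilon\psi\rangle\ge-\sqrt\gamma\,(\|\varphi\|+\|\psi\|)-\gamma$.
\end{lemma}

\begin{proof}
Restrictions of increasing functions are increasing. So the random restriction $\varphi_\rho$ of rate $\varepsilon$ also has expected squared distance at most $\gamma$ from the increasing functions.

An increasing function has nonnegative linear coefficients, hence $\E\sum_{j\text{ free}}(\hat\varphi_\rho(\{j\})_-)^2\le\gamma$. Take the fixed values from a uniformly random point $y$. Given $y$, and given that $j$ is free, the expectation of $\hat\varphi_\rho(\{j\})$ is $N_\varepsilon D_j\varphi(y)$. By convexity,
\[\varepsilon\sum_j\|(N_\varepsilon D_j\varphi)_-\|^2\le\gamma.\]
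Both parts of (1) follow, since $N_\varepsilon D_j\varphi$ has mean $\hat\varphi(\{j\})$ and $D_jN_\varepsilon=(1-\varepsilon)N_\varepsilon D_j$.

The left side of (2) is the expected covariance of $\varphi_\rho$ and $\psi_\rho$. Increasing functions have nonnegative covariance by Harris' inequality \cite{harris}, so (2) follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is a form of the Friedgut--Kalai--Naor theorem \cite{fkn}. We include a short proof.

\begin{lemma}\label{fkn}
Let $Z=\sum_ja_jx_j$, let $w\ge0$, and put $\Delta=\E(|Z|-w)^2$. Then $\|Z-\epsilon wx_j\|\le50\sqrt\Delta$ for some $j$ and some sign $\epsilon$.
\end{lemma}

\begin{proof}
Choose $j$ with $|a_j|$ maximal, and let $\rho=\sum_{l\ne j}a_l^2$. Splitting the terms greedily, write $Z=Z_1+Z_2$, where $Z_1$ and $Z_2$ use disjoint sets of variables and have variance at least $\rho/2$. The variables $|Z_1+Z_2|$ and $|Z_1-Z_2|$ have the same distribution and differ by $2\min\{|Z_1|,|Z_2|\}$. Hence $\E\min\{Z_1^2,Z_2^2\}\le\Delta$.

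Since $\E Z_s^4\le3(\E Z_s^2)^2$, the Paley--Zygmund inequality gives $\Pr(Z_s^2\ge\rho/4)\ge\frac1{12}$ for $s=1,2$. Thus $\sqrt\rho\le24\sqrt\Delta$. Finally $\big||a_j|-w\big|\le\sqrt\rho+\sqrt\Delta$, and we take $\epsilon$ to be the sign of $a_j$.
\end{proof}

From now on the variables come in pairs. Let $\Sigma=\{-1,1\}^2$, and write the points of $\Sigma^n$ as $\xi=(x_i,z_i)_{i=1}^n$. Define a random pair $\big((x,z),(x',z')\big)\in\Sigma^2$ by the probabilities
\begin{equation}\label{coupling}
\frac1{16}\left(1+\frac{(x+z)(x'+z')}8-\frac{(x-z)(x'-z')}{16}\right).
\end{equation}
They are positive multiples of $\frac1{64}$, and the distribution is symmetric with uniform marginals. Let $(\xi,\xi')$ consist of $n$ independent such pairs, and put
\[T\varphi(\xi)=\E\big(\varphi(\xi')\mid\xi\big),\qquad[\varphi,\psi]=\langle\varphi,\psi\rangle-\langle\varphi,T\psi\rangle.\]
The bracket does not change if constants are added to its arguments. For $n=1$, the functions $1$, $x+z$, $x-z$, $xz$ are eigenfunctions of $T$ with eigenvalues $1,\frac14,-\frac18,0$. This gives the following properties, where $\tau=\frac1{16}$.
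\begin{itemize}
\item[(T1)] The least eigenvalue of $T$ is $-\frac18$, and its eigenspace is spanned by the functions $x_i-z_i$. All other eigenvalues are at least $-\frac1{32}$.
\item[(T2)] $T$ commutes with exchanging $x_i$ and $z_i$, for each $i$. If $\varphi$ and $\psi$ depend only on $x_1,\dots,x_n$, then $[\varphi,\psi]=\sum_S(1-\tau^{|S|})\hat\varphi(S)\hat\psi(S)$.
\item[(T3)] If $H(\xi,\xi')$ is increasing in $\xi'$ and $\E\big(H(\xi,\xi')-\varphi(\xi')\big)^2\le\gamma$, then $\varphi$ is $\gamma$-increasing.
\end{itemize}
To see (T3), note that doubling the last two terms in (\ref{coupling}) still gives a distribution with uniform marginals. Draw $(\xi,\xi'')$ from it, and resample each of the $2n$ variables of $\xi''$ with probability $\frac12$. The result is distributed as $(\xi,\xi')$. Given $\xi$, $\xi''$ and the set of resampled variables, $H$ is an increasing function of these variables, while $\varphi$ becomes its random restriction of rate $\frac12$.

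\subsection{Permutations from increasing functions}\label{s32}

Fix $g=\sum c_uu$. Let $W\subseteq\F$ be a finite set of reduced words which is closed under taking prefixes and contains $1$, the generators, their inverses and the support of $g$. We introduce the following unknown functions on $\Sigma^n$:
\[L_s,\ L'_s\quad(s=1,2,3),\qquad F^{12}_u,\ F^{23}_u,\ F^{13}_u\quad(u\in W),\qquad Q_{u,v}\quad(u,v,uv\in W).\]
Put $L=L_1+L_2+L_3$ and $L'=L'_1+L'_2+L'_3$. The \emph{sides} of $Q_{u,v}$ are $F^{12}_u$, $F^{23}_v$ and $F^{13}_{uv}$. Its \emph{sides at $s$} are the two whose superscript contains $s$. Let $\cM$ consist of the linear combinations
\begin{gather}
L_s,\qquad L'_s,\qquad L_s+L_t\pm F^{st}_u,\qquad L\pm Q_{u,v},\label{m1}\\
3L-2L_s+\alpha F+\beta F'+\alpha\beta Q_{u,v},\label{m2}
\end{gather}
where in (\ref{m2}) the signs $\alpha,\beta\in\{-1,1\}$ are arbitrary and $F,F'$ are the sides of $Q_{u,v}$ at $s$. Consider the equations
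\begin{gather}
\|L_s\|^2=1,\qquad\|L_s-L'_s\|^2=2,\qquad[L_s-L'_s,L_s-L'_s]=\tfrac94,\label{e1}\\
\|L\|^2=3,\qquad\|L-L'\|^2=6,\qquad[L-L',L-L']=\tfrac{27}4,\label{e2}\\
\|F^{st}_u\|^2=\|Q_{u,v}\|^2=1,\qquad[F^{st}_u,F^{st}_u]=1-\tau^2,\qquad[Q_{u,v},Q_{u,v}]=1-\tau^3,\label{e3}\\
\sum_uc_u[F^{12}_u,F^{12}_1]=0.\label{e4}
\end{gather}
A \emph{solution} is a choice of $n$ and of the unknowns for which every member of $\cM$ is increasing and (\ref{e1})--(\ref{e4}) hold. In a \emph{$\gamma$-solution} the members of $\cM$ are $\gamma$-increasing, the equations on brackets hold with error at most $\gamma$, and each squared norm is at most its prescribed value plus $\gamma$.

\begin{theorem}\label{core}
(1) If $\tr_X(g)=0$ for some action $X$, then there is a solution in which every unknown has fourth moment at most $3$.\\
(2) From $g$ and a rational $\delta>0$ one can compute a rational $\gamma>0$ such that, if a $\gamma$-solution exists, then $\tr_X(g)<\delta$ for some action $X$.
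\end{theorem}

\begin{proof}
For (1), index the pairs of variables by $X\times\{1,2,3\}$. Let $w=|X|^{-1/2}$ and, summing over $i\in X$, put
\[L_s=w\sum x_{i,s},\quad L'_s=w\sum z_{i,s},\quad F^{st}_u=w\sum x_{i,s}\,x_{iu,t},\quad Q_{u,v}=w\sum x_{i,1}\,x_{iu,2}\,x_{iuv,3}.\]
Each of these is a normalized sum of independent signs, so its fourth moment is at most $3$. The equations follow from (T1), (T2) and $\langle F^{12}_u,F^{12}_1\rangle=\fix_X(u)$. Every derivative of an unknown has absolute value $0$ or $w$. This shows that the functions (\ref{m1}) are increasing, and that (\ref{m2}) is increasing in $x_{i,t}$ for $t\ne s$. The derivatives of $F,F',Q_{u,v}$ in $x_{i,s}$ are $wy,wy',wyy'$ for two variables $y,y'$. So the derivative of (\ref{m2}) in $x_{i,s}$ is $w(1+\alpha y)(1+\beta y')\ge0$.

\medskip

For (2), take a $\gamma$-solution. We write $o(1)$ for a quantity of absolute value at most $C\gamma^c$, where $C,c>0$ can be computed from $g$ and do not depend on $n$ or on the solution. We write $\varphi\approx\psi$ if $\|\varphi-\psi\|=o(1)$. It is enough to find an action with $\tr_X(g)\le o(1)$. We shall repeatedly replace an unknown by a function at distance $o(1)$ from it. This changes the norms and brackets by $o(1)$.

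\medskip

In the \textbf{first step} we show that the functions $L_s$ are nearly linear. By (\ref{e1}) and (T1),
\[L_s-L'_s\approx\sum_ia_i(x_i-z_i),\qquad\text{where }\sum_ia_i^2=1+o(1).\]
Let $Y$ be the linear function obtained from the right side by deleting the terms with negative coefficient. It uses at most one variable from each pair, and $\|Y\|^2=1+o(1)$. Lemma~\ref{incr}(1) gives $\langle L'_s,Y\rangle\ge-o(1)$, hence $\langle L_s,Y\rangle\ge1-o(1)$. As $\|L_s\|^2\le1+\gamma$, we get $L_s\approx Y$.

In the same way, (\ref{e2}) shows that $L$ is close to a linear function of squared norm $3+o(1)$ which uses at most one variable from each pair. By (T2) we may assume that this variable is always $x_i$. The three linear functions close to $L_1,L_2,L_3$ have nonnegative coefficients and their sum is close to $L$. Therefore their parts in the variables $z_i$ have norm $o(1)$, and their pairwise inner products are $o(1)$. For each $i$ keep only the largest of the three coefficients of $x_i$. The squares of the other coefficients add up to at most the sum of the pairwise inner products. So we may replace $L_s$ by
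\[L_s=\sum_{i\in V_s}w_ix_i,\qquad\text{where }w_i\ge0,\quad\sum_{i\in V_s}w_i^2=1+o(1),\]
and $V_1,V_2,V_3$ is a partition of $\{1,\dots,n\}$. The members of $\cM$ are now $\gamma_1$-increasing for some positive $\gamma_1=o(1)$. We have no further use for the functions $L'_s$.

\medskip

In the \textbf{second step} we make the other unknowns homogeneous. Let $f$ be one of them, and put $\varepsilon=\sqrt{\gamma_1}$. Lemma~\ref{incr}(2), applied to $L+f$ and $L-f$, gives
\[\|f-N_\varepsilon f\|^2\le\langle f,f-N_\varepsilon f\rangle\le\langle L,L-N_\varepsilon L\rangle+o(1)=o(1).\]
Apply the operator $(1-\varepsilon)^{-1}N_\varepsilon$ to all unknowns. It fixes each $L_s$ and moves each $f$ by $o(1)$. By Lemma~\ref{incr}(1), we now have $\sum_j\|(D_j\Phi)_-\|^2=o(1)$ for every $\Phi\in\cM$. Taking $\Phi=L\pm f$, we see that the squared norms of the derivatives of $f$ in $z_1,\dots,z_n$ add up to $o(1)$. Hence averaging over these variables moves $f$ by $o(1)$. By convexity it does not increase the norms of the negative parts of the derivatives.

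We may thus assume that the unknowns depend only on $x_1,\dots,x_n$. Writing $D_i$ for the derivative in $x_i$, we have functions $e_i\ge0$ such that
\begin{equation}\label{grad}
D_i\Phi\ge-e_i\quad\text{for all }\Phi\in\cM,\qquad\sum_i\|e_i\|^2=o(1).
\end{equation}
Put $k=2$ and $V(f)=V_s\cup V_t$ if $f=F^{st}_u$, and put $k=3$ and $V(f)=V_1\cup V_2\cup V_3$ if $f=Q_{u,v}$. By (\ref{m1}),
\begin{equation}\label{lip}
|D_if|\le w_i+e_i\quad\text{for }i\in V(f),\qquad|D_if|\le e_i\quad\text{for }i\notin V(f).
\end{equation}
Let $p_d$ be the squared norm of the part of $f$ of degree $d$. From (\ref{e3}), (\ref{lip}) and (T2),
\[\sum_dp_d\le1+o(1),\qquad\sum_ddp_d\le k+o(1),\qquad\sum_d(1-\tau^d)p_d=1-\tau^k+o(1).\]
Let $\lambda_0+\lambda_1d$ be the tangent at $d=k$ of the strictly concave function $1-\tau^d$. Then $\lambda_0,\lambda_1>0$, so the three relations give
\[\sum_d\big(\lambda_0+\lambda_1d-(1-\tau^d)\big)p_d\le o(1).\]
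For integers $d\ne k$ the coefficient of $p_d$ is at least an absolute positive constant times $d+1$. Hence $\sum_{d\ne k}(d+1)p_d=o(1)$ and $p_k=1+o(1)$. Replace each $f$ by its part of degree $k$. After enlarging the functions $e_i$, both (\ref{grad}) and (\ref{lip}) remain true, and $\sum_i\|D_if\|^2=k+o(1)$.

\medskip

In the \textbf{third step} we determine the derivatives. Let $F$ be one of the $F^{st}_u$, and put $Z_i=|D_iF|$. With all sums taken over $V(F)$, we have
\[\E\sum(Z_i-w_i)^2=\sum w_i^2-\E\sum Z_i^2+2\,\E\sum Z_i(Z_i-w_i)\le o(1)+2\,\E\sum Z_ie_i=o(1).\]
Each $D_iF$ is linear. Lemma~\ref{fkn} gives indices $\pi_F(i)$ and signs $\epsilon_F(i)$ such that
\begin{equation}\label{dF}
\sum_{i\in V(F)}\|D_iF-w_iy_{F,i}\|^2=o(1),\qquad\text{where }y_{F,i}=\epsilon_F(i)\,x_{\pi_F(i)}.
\end{equation}
Now let $F,F'$ be the sides of $Q=Q_{u,v}$ at $s$, let $i\in V_s$, and write $y=y_{F,i}$ and $y'=y_{F',i}$. By (\ref{m2}), (\ref{grad}) and (\ref{dF}),
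\[w_i(1+\alpha y+\beta y')+\alpha\beta D_iQ\ge-e'_i\quad\text{for all signs }\alpha,\beta,\qquad\text{where }\sum_i\|e'_i\|^2=o(1).\]
At each point of the cube choose first $(\alpha,\beta)=(-y,-y')$ and then $(\alpha,\beta)=(-y,y')$. We obtain $|yy'D_iQ-w_i|\le e'_i$, and therefore
\begin{equation}\label{dQ}
\sum_{i\in V_s}\|D_iQ-w_i\,y_{F,i}\,y_{F',i}\|^2=o(1).
\end{equation}

\medskip

In the \textbf{fourth step} we show that the maps $\pi_F$ are matchings which close up into triangles. The \emph{weight} of a set of indices is the sum of the numbers $w_i^2$ over it. ``Almost all'' means all outside a set of weight $o(1)$.

Let $i\in V(F)$ and $j=\pi_F(i)$. The coefficient of $x_j$ in $D_iF$ equals the coefficient of $x_i$ in $D_jF$, and it is zero if $i=j$. By (\ref{dF}) and (\ref{lip}), the first coefficient is approximated by $\epsilon_F(i)w_i$. The second is approximated by $\epsilon_F(j)w_j$ if $j\in V(F)$ and $\pi_F(j)=i$, and by $0$ otherwise. The squares of the errors, summed over $i$, give $o(1)$. Hence for almost all $i\in V(F)$,
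\[j\in V(F)\setminus\{i\},\qquad\pi_F(j)=i,\qquad\epsilon_F(j)=\epsilon_F(i).\]
Restrict $\pi_F$ to these indices. It becomes the involution of a matching, each edge of which has a sign, and
\begin{equation}\label{weights}
\sum_i(w_i-w_{\pi_F(i)})^2=o(1).
\end{equation}
In particular, $\pi_F$ changes the weight of any set by $o(1)$. So a statement which holds for almost all indices also holds at $\pi_F(i)$ for almost all $i\in V(F)$.

Fix $Q=Q_{u,v}$. Call $\pi_F(i)$ and $\pi_{F'}(i)$ the \emph{partners} of $i\in V_s$, where $F,F'$ are the sides of $Q$ at $s$, and put $\epsilon(i)=\epsilon_F(i)\epsilon_{F'}(i)$. Since $D_iQ$ has mean zero, (\ref{dQ}) shows that almost every $i$ has two distinct partners $j,l$. The coefficient of $x_jx_l$ in $D_iQ$ equals the coefficient of $x_ix_l$ in $D_jQ$ and that of $x_ix_j$ in $D_lQ$. Compare these coefficients by (\ref{dQ}) as above; each error occurs a bounded number of times. We find that for almost all $i$, the partners of each of $i,j,l$ are the other two, and $\epsilon(i)=\epsilon(j)=\epsilon(l)$.

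Denote the matchings of $F^{12}_u,F^{23}_u,F^{13}_u$ by $\mathsf a_u,\mathsf b_u,\mathsf c_u$. For almost all $i\in V_1$ we can argue as follows, with $j=\mathsf a_u(i)$ and $l=\mathsf c_{uv}(i)$. If $j$ were in $V_1$, then $\mathsf c_{uv}(j)=l=\mathsf c_{uv}(i)$, which is impossible in a matching. So $j\in V_2$ and $\mathsf b_v(j)=l$. Then $l$ lies in both $V_1\cup V_3$ and $V_2\cup V_3$, so $l\in V_3$. Thus
\begin{equation}\label{tri}
\mathsf b_v\circ\mathsf a_u=\mathsf c_{uv}\quad\text{almost everywhere on }V_1.
\end{equation}
Moreover, $\epsilon(i)=\epsilon(l)$ says that the edges of $\mathsf a_u$ and $\mathsf b_v$ at $j$ have the same sign.

We may take $v=1$ for every $u\in W$. Hence $\mathsf a_u$ maps almost all of $V_1$ into $V_2$. Both sets have weight $1+o(1)$, so it also maps almost all of $V_2$ into $V_1$. Put $\sigma_u=\mathsf a_1\circ\mathsf a_u$, regarded as a partial injection of $V_1$. It is defined almost everywhere, and $\sigma_1$ is the identity on its domain. By (\ref{tri}) for the pairs $(uv,1)$, $(u,v)$, $(1,v)$ and $(v,1)$,
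\[\mathsf b_1\circ\mathsf a_{uv}=\mathsf c_{uv}=\mathsf b_v\circ\mathsf a_1\circ\sigma_u=\mathsf c_v\circ\sigma_u=\mathsf b_1\circ\mathsf a_v\circ\sigma_u\]
almost everywhere. Therefore
\begin{equation}\label{hom}
\sigma_{uv}=\sigma_v\circ\sigma_u\quad\text{almost everywhere on $V_1$, whenever }u,v,uv\in W.
\end{equation}
At almost every $j\in V_2$, the edges of $\mathsf a_u$ and $\mathsf a_1$ both have the sign of the edge of $\mathsf b_1$. Also, (\ref{dF}) gives $F\approx\sum_{i\in V_1}w_ix_iy_{F,i}$ for $F=F^{12}_u$. Hence $\langle F^{12}_u,F^{12}_1\rangle$ is the weight of the fixed points of $\sigma_u$, up to $o(1)$. By (\ref{e4}) and (T2),
\begin{equation}\label{small}
\sum_uc_u\sum_{i:\,\sigma_u(i)=i}w_i^2=o(1).
\end{equation}

\medskip

In the \textbf{last step} we remove the weights by the usual level set argument. For $\theta>0$ let $X_\theta=\{i\in V_1:w_i^2>\theta\}$. For each generator $s$, restrict $\sigma_s$ to a partial injection of $X_\theta$ and extend it to a permutation. This defines an action on every nonempty $X_\theta$. We use the same action for equal sets.

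Give the pairs $(i,\theta)$ with $i\in X_\theta$ the product of counting measure and Lebesgue measure. The total measure is $1+o(1)$, and the actions preserve it. By (\ref{weights}) and the Cauchy--Schwarz inequality, $\sum_i|w_i^2-w_{\sigma_u(i)}^2|=o(1)$. So $\sigma_u(i)\in X_\theta$ outside a set of pairs of measure $o(1)$.

We claim that $iu=\sigma_u(i)$ outside such a set, for every $u\in W$. This holds for the generators by construction, and for their inverses by (\ref{hom}) applied to $s^{-1}s=1$. For longer words it follows from (\ref{hom}) by induction on the length. Now (\ref{small}) gives
\[\int|X_\theta|\tr_{X_\theta}(g)\,d\theta=o(1),\qquad\text{while}\qquad\int|X_\theta|\,d\theta=1+o(1).\]
Hence $\tr_{X_\theta}(g)\le o(1)$ for some $\theta$, as required.
\end{proof}

\subsection{Construction of the graphs}\label{s33}

A \emph{selection problem} consists of a finite set $\Omega$ with symmetric relations $R_1,\dots,R_t$, and a finite set $I$ of \emph{items} with symmetric relations $S_1,\dots,S_t$. We require that $R_1$ and all the $S_j$ are reflexive. For $\omega,\tilde\omega\in\Omega^n$ we write $\omega R_j\tilde\omega$ if the relation holds in every coordinate. A \emph{selection} assigns a set $U(\omega)\subseteq I$ to every $\omega\in\Omega^n$, for some $n$, so that
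\[U(\omega)\times U(\tilde\omega)\subseteq S_j\quad\text{whenever }\omega R_j\tilde\omega.\]
The \emph{value} of the problem is the supremum of $\E|U(\omega)|$ over all $n$ and all selections, where $\omega$ is uniformly distributed.

\begin{lemma}\label{gadget}
From a selection problem with value $\nu$ one can construct graphs $G_1,\dots,G_t$ on a common vertex set such that
\[\nu\le5^{|I|}A(G_1,\dots,G_t)\le\nu+5.\]
\end{lemma}

\begin{proof}
Let $\Gamma=\mathbb{Z}_5^I$, with unit vectors $\mathbf e_p$, and let $P_j=\{\mathbf e_p-\mathbf e_q:(p,q)\in S_j\}$. The vertex set is $\Gamma\times\Omega$. Join $(y,a)$ and $(\tilde y,\tilde a)$ in $G_j$ if $aR_j\tilde a$ and $y-\tilde y\notin P_j$. Since $0\in P_j=-P_j$, this is a simple graph.

Given a selection, take the pairs $(y,\omega)\in\Gamma^n\times\Omega^n$ such that $y_1=\mathbf e_p$ for some $p\in U(\omega)$. They form an independent set in every $G_j^{\times n}$, of density $\E|U(\omega)|/|\Gamma|$. This proves the lower bound.

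Conversely, let $Y$ be independent in every $G_j^{\times n}$. By averaging, there is $y\in\Gamma^n$ for which the sets
\[Y(\omega)=\{c\in\Gamma:(y+(c,\dots,c),\omega)\in Y\}\]
have average size at least $|\Gamma|$ times the density of $Y$. If $\omega R_j\tilde\omega$, then $Y(\omega)-Y(\tilde\omega)\subseteq P_j$.

Call $\mathbf e_p-\mathbf e_q$ a \emph{root} if $p\ne q$. As $R_1$ is reflexive, distinct elements of $Y(\omega)$ differ by a root. Two roots differ by a root only if they have the same first index or the same second index. If any two roots in a family are so related, then all of them have the same first index or all have the same second index. Translating one element of $Y(\omega)$ to $0$, we conclude that
\[Y(\omega)=\{c+\epsilon\mathbf e_p:p\in U(\omega)\}\]
for some $c\in\Gamma$, some sign $\epsilon$ and some $U(\omega)\subseteq I$. Replace $U(\omega)$ by the empty set if it has at most five elements. It remains to check that we get a selection.

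Suppose that $\omega R_j\tilde\omega$ and that both sets have at least six elements. Let $\tilde c,\tilde\epsilon$ belong to $\tilde\omega$. For $p\in U(\omega)$ and $q\in U(\tilde\omega)$, the vector $c-\tilde c+\epsilon\mathbf e_p-\tilde\epsilon\mathbf e_q$ lies in $P_j$, so it has at most two nonzero entries. Thus $c-\tilde c$ has at most four, and we can choose distinct $p$ and $q$ outside its support. This choice shows that $c=\tilde c$ and $\epsilon=\tilde\epsilon$. It follows that $(p,q)\in S_j$ for all $p\in U(\omega)$ and $q\in U(\tilde\omega)$.
\end{proof}

Next we optimize over increasing functions, using only two relations. An \emph{$m$-family} is a tuple $h=(h_1,\dots,h_r)$ of functions on $\Sigma^n$, for some $n$, whose values are multiples of $\frac1m$ in $[-m,m]$. It is increasing, or $\eta$-increasing, if each $h_a$ is. A \emph{form} is a rational linear combination $P(h)$ of the quantities $\langle h_a,h_b\rangle$ and $\langle h_a,Th_b\rangle$.

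\begin{lemma}\label{forms}
Suppose that Theorem~\ref{main} is false. Then from $m$, a form $P$ and a rational $\eta>0$ one can compute a rational number $\nu_P$ such that
\[\sup_{h\textnormal{ increasing}}P(h)-\eta\ \le\ \nu_P\ \le\sup_{h\ \eta\textnormal{-increasing}}P(h)+\eta,\]
where both suprema are over $m$-families.
\end{lemma}

\begin{proof}
Multiply the functions by $m$ and the form by a large integer. It is then enough to treat families with values in $B=\{-M,\dots,M\}^r$, where $M=m^2$, and forms with integer coefficients, and we may allow additive error $6$. Write
\[P(h)=\E\Big(\alpha(h(\xi))+\sum_a\psi_a(h(\xi))\,h_a(\xi')\Big)\]
with integer-valued functions $\alpha,\psi_a$ on $B$. Let $P_0\ge1$ be an explicit upper bound for $|P(h)|$. Choose an integer $\Lambda$ such that
\[\beta_a(b)=\Lambda-\psi_a(b)\ge2MP_0/\eta\quad\text{for all }a\text{ and all }b\in B.\]

Let $\Omega$ be a set of $64$ elements, labelled by pairs in $\Sigma^2$ so that the label of a uniform element has distribution (\ref{coupling}). Then $\omega\in\Omega^n$ has a label $(\xi,\xi')$, and similarly $\tilde\omega$ has a label $(\tilde\xi,\tilde\xi')$. Define
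\[\omega R_1\tilde\omega\iff\xi=\tilde\xi,\qquad\qquad\omega R_2\tilde\omega\iff\tilde\xi\le\xi'\text{ and }\xi\le\tilde\xi'.\]
The items are divided into classes indexed by $B$. Class $b$ contains
\[C+\alpha(b)+\Lambda\sum_ab_a-M\sum_a\beta_a(b)\]
\emph{basic} items, where $C$ is a large integer to be chosen below. It also contains $\beta_a(b)$ items of \emph{type} $(a,k)$, for every $a$ and every integer $k$ with $-M\le k<M$. The relation $S_1$ holds between items of the same class. The relation $S_2$ always holds, except between an item of type $(a,k)$ and a basic item of a class $b$ with $b_a>k$. Let $\nu$ be the value of this problem.

Let $h$ be increasing. At $\omega$, select from class $h(\xi)$ all basic items and all items of type $(a,k)$ with $k\ge h_a(\xi')$. This is a selection, because $\omega R_2\tilde\omega$ implies $h_a(\tilde\xi)\le h_a(\xi')$. Its size at $\omega$ is $C+J(\omega)$, where
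\[J(\omega)=\alpha(h(\xi))+\sum_a\psi_a(h(\xi))\,h_a(\xi')+\Lambda\sum_a\big(h_a(\xi)-h_a(\xi')\big).\]
Since $\E J=P(h)$, we get $\nu-C\ge P(h)$.

Conversely, let $U$ be any selection. All items selected at points with first label $\xi$ lie in one class. Denote it by $h(\xi)$, choosing an arbitrary class if there are no such items, and define $J$ as above. Let $D$ be the set of points at which a basic item is selected, and let $p=\Pr(\omega\notin D)$. Put
\[H_a(\xi,\xi')=\max\{h_a(\tilde\xi):\tilde\omega\in D,\ \tilde\xi\le\xi',\ \xi\le\tilde\xi'\},\]
where the maximum of the empty set is $-M$. This function is increasing in $\xi'$. An item of type $(a,k)$ can be selected at $\omega$ only if $k\ge H_a(\xi,\xi')$. Therefore
\begin{equation}\label{count}
|U(\omega)|\le C+J(\omega)-\sum_a\beta_a(h(\xi))\big(H_a(\xi,\xi')-h_a(\xi')\big).
\end{equation}
For $\omega\notin D$ the term $C$ in (\ref{count}) can be replaced by a number which does not depend on $C$. Furthermore, $H_a(\xi,\xi')\ge h_a(\xi')$ whenever $D$ contains a point with label $(\xi',\xi)$. By the symmetry of (\ref{coupling}), this fails with probability at most $p$. Taking expectations, we obtain
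\[\E|U(\omega)|\le C+P(h)-\frac{2MP_0}\eta\sum_a\E\big|H_a(\xi,\xi')-h_a(\xi')\big|-(C-C')p,\]
where $C'$ can be computed from $M,\Lambda,\alpha,\psi_1,\dots,\psi_r$ alone. Choose $C\ge C'$ so large that every class has a positive number of basic items.

If $h$ is $\eta$-increasing, the last inequality gives $\E|U(\omega)|-C\le P(h)$. Otherwise (T3) shows that $\E|H_a(\xi,\xi')-h_a(\xi')|\ge\eta/(2M)$ for some $a$, and then $\E|U(\omega)|-C\le0=P(0)$. So $\nu-C$ lies between the two suprema in the statement. By Lemma~\ref{gadget} with $t=2$, we can compute $\nu$ with error at most $6$.
\end{proof}

\subsection{Answer to Question \ref{q}}\label{s34}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem is false. We construct an algorithm of the kind excluded by Lemma~\ref{trace}. Given $(g,\delta)$, compute $\gamma$ by Theorem~\ref{core}(2), and put $\eta=\gamma/12$.

Each unknown of Subsection~\ref{s32} is a rational linear combination of the members of $\cM$. Fix such a combination for each. Given a family $h=(h_\Phi)_{\Phi\in\cM}$, let $f^h$ be the system of unknowns obtained by substituting $h_\Phi$ for $\Phi$ in these combinations. Let $d(h)$ be the vector whose entries are the differences between the two sides of the equations (\ref{e1})--(\ref{e4}) for $f^h$, together with the numbers $\|h_\Phi-\Phi(f^h)\|^2$ for $\Phi\in\cM$. Each entry is a form plus a rational constant. We write $|d|$ for Euclidean length.

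Suppose first that {\bf $\boldsymbol{\tr_X(g)=0}$ for some $\boldsymbol X$}. Take the solution from Theorem~\ref{core}(1). Truncate each $\Phi\in\cM$ to $[-m,m]$ and round it down to a multiple of $\frac1m$. The result $h_\Phi$ is increasing. By the bound on fourth moments, $\|h_\Phi-\Phi\|=O(1/m)$ with an absolute constant. So we can compute $m$ from $g$ and $\eta$, without knowing $X$, such that this increasing $m$-family satisfies $|d(h)|\le\eta$. We use this $m$ from now on.

Suppose next that {\bf $\boldsymbol{\tr_X(g)\ge\delta}$ for every $\boldsymbol X$}. We claim that every convex combination $\sum_j\mu_jd(h^j)$, where the $h^j$ are $\eta$-increasing $m$-families, has length greater than $5\eta$. Assume otherwise. Place the families on disjoint sets of pairs of variables, and define the system
\[f=\sum_j\sqrt{\mu_j}\,\big(f^{h^j}-\E f^{h^j}\big).\]
Its brackets are the averages, with weights $\mu_j$, of the brackets of the systems $f^{h^j}$. Its squared norms are at most the corresponding averages. After a random restriction, approximate each summand of $\Phi(f)$ by the nearest increasing function. The errors have mean zero and depend on disjoint sets of variables, so they are orthogonal. The expected squared norm of their sum is at most
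\[\sum_j\mu_j\big(2\eta+2\|h^j_\Phi-\Phi(f^{h^j})\|^2\big)\le12\eta=\gamma.\]
Thus $f$ is a $\gamma$-solution, which contradicts Theorem~\ref{core}(2).

By the claim and the separation theorem, there is a unit vector $\lambda$ with $\lambda\cdot d(h)\le-5\eta$ for every $\eta$-increasing $m$-family $h$. The length of $d(h)$ has a computable bound. So we can compute, from $g$, $m$ and $\eta$, a finite net of rational vectors in the unit ball such that in this case one of them satisfies $\lambda\cdot d(h)\le-4\eta$ for all these $h$.

For each $\lambda$ in the net, apply Lemma~\ref{forms} to $\lambda\cdot d(h)$, adding the constant term afterwards. In the first case all the results are at least $-2\eta$. In the second case one of them is at most $-3\eta$. This procedure always stops and distinguishes the two cases, contradicting Lemma~\ref{trace}.
\end{proof}

\section{Further consequences}\label{sec4}

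The independence ratio of any fixed power can be computed. Theorem~\ref{main} therefore shows that the convergence can be arbitrarily slow, in the following sense.

\begin{corollary}
For every computable function $k(\cdot,\cdot)$ there are two graphs on a common vertex set $V$ and a rational $\varepsilon>0$ such that, with $k=k(|V|,\varepsilon)$,
\[i(G_1^{\times k},G_2^{\times k})<A(G_1,G_2)-\varepsilon.\]
\end{corollary}

Upper bounds for all powers are usually proved by a finite certificate, such as the expansion of independent sets \cite{toth} or an eigenvalue bound \cite{fgl}. For two graphs, no computably enumerable family of valid upper bounds can come arbitrarily close to the limit in every case. Otherwise we could enumerate these bounds together with the lower bounds $i(G_1^{\times k},G_2^{\times k})$ until they differ by less than $\varepsilon$. In particular, if ZFC is consistent, then there are two graphs and a rational $r>A(G_1,G_2)$ for which ZFC does not prove that $i(G_1^{\times k},G_2^{\times k})\le r$ for all $k$.

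With more graphs, even the order of magnitude is out of reach.

\begin{corollary}
Let $c\ge1$ be any constant. There is no algorithm which, given $t$ and graphs $G_1,\dots,G_t$ on a common vertex set, computes $A(G_1,\dots,G_t)$ within a factor of $c$.
\end{corollary}

\begin{proof}
Suppose that there is such an algorithm. Let $G,G'$ be graphs on $V$, and let $a\ge0$ and $\delta>0$ be rationals with $a+2\delta\le1$. We show how to distinguish $A(G,G')>a+2\delta$ from $A(G,G')\le a$, which contradicts Theorem~\ref{main}.

Fix integers $K>14c^2$ and $N\ge K/\delta^2$. Let $B$ be the set of vectors in $\{0,1\}^N$ with at least $(a+\delta)N$ ones. Consider the selection problem with $\Omega=V^N$ and $I=B\times\{1,\dots,K\}$ which has three relations on $\Omega$ for every $r\le N$. The first requires the $r$th components to be equal, and it excludes the pairs of items $(b,k),(\tilde b,\tilde k)$ with $b_r\ne\tilde b_r$. The other two require the $r$th components to be adjacent in $G$ and in $G'$, respectively. They exclude the pairs of distinct items with $b_r=\tilde b_r=1$. We write the points of $\Omega^n$ as $\omega=(\omega_1,\dots,\omega_N)$, where $\omega_r\in V^n$.

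Suppose that $Y\subseteq V^n$ is independent in both powers and has density at least $a+2\delta$. Let $b(\omega)=(1_Y(\omega_r))_{r\le N}$, and select the $K$ items with first entry $b(\omega)$ whenever $b(\omega)\in B$. By Chebyshev's inequality, the value of the problem is at least $K/2$.

Now suppose that $A(G,G')\le a$, and let $U$ be a selection. All items in $U(\omega)$ have the same first entry $b(\omega)$. For each $r$ the set
\[Y_r=\{\omega_r:|U(\omega)|\ge2,\ b(\omega)_r=1\}\]
is independent in both powers, so its density is at most $a$. If $|U(\omega)|\ge2$, then $\omega_r\in Y_r$ for at least $(a+\delta)N$ values of $r$. By Chebyshev's inequality this has probability at most $1/K$. So the value of the problem is at most $2$.

For the graphs of Lemma~\ref{gadget}, the number $5^{|I|}A(G_1,\dots,G_{3N})$ is at least $K/2$ in the first case and at most $7$ in the second. An approximation within a factor of $c$ distinguishes them.
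\end{proof}

Our construction uses one graph to make the selected items consistent and the other to enforce monotonicity. We do not know whether the ultimate categorical independence ratio of a single directed graph, or of a single uniform hypergraph, can be approximated. The method also leaves open the corresponding problem for the Shannon capacity.

\end{document}
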